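\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\sr}[1]{\left(#1\right)}
\newcommand{\br}[1]{\left[#1\right]}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{The Maximal Probability of a Large Deviation under $k$-wise Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ random variables have prescribed laws and that every $k$ of them are independent. How likely can their sum be to exceed a given threshold? We answer this question for arbitrary laws on $[0,1]$, not necessarily identical, and for all $2\le k\le n$. The answer is a variant of the Chernoff bound in which the moment generating function is deformed by one extra parameter. Our upper and lower bounds agree up to factors polynomial in $k$ and in the exponent, one degree of independence, and a bounded shift of the threshold. None of these losses involves $n$ directly.

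In particular, we find the exact rate functions in the theorems of Cram\'er and Sanov for $\delta n$-wise independent variables. We also find the exact amount of independence at which the classical Sanov rate is restored.

The distributions are built from products of M\"obius maps of the disc. The matching inequality rests on a lower bound for the coefficients of polynomials whose roots are real and may have both signs.
\end{abstract}

\section{Introduction}

Random variables are $k$-wise independent if any $k$ of them are independent. Peled, Yadin and Yehudayoff \cite{PYY}, continuing work of Benjamini, Gurel-Gurevich and Peled \cite{BGGP}, studied the largest probability $M(n,k,p)$ with which $n$ such bits, each of mean $p$, can all equal $1$. This is the most extreme deviation of the simplest sum. Here we take up the general question, in which the summands have arbitrary laws and the threshold is arbitrary. There are several reasons to want the answer.

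First, tail bounds are one of the main ways in which limited independence is used. When the random choices of an algorithm are made only $k$-wise independent, the Chernoff bound in its analysis is replaced by a bound of Schmidt, Siegel and Srinivasan \cite{SSS} or of Bellare and Rompel \cite{BR}. One would like to know the best possible replacement.

Second, the theorems of Cram\'er and Sanov say that the Chernoff exponent is the true one for independent variables. It is natural to ask what the true exponent is when independence is weakened, and how far it can be weakened before the exponent changes.

Third, the question is a moment problem in many variables. For identically distributed bits, symmetrization leaves a single variable, the number of ones, and orthogonal polynomials can be applied. This is the starting point of \cite{BGGP,PYY}. The reduction is lost once the bits have different means or weights, or the variables take three values.

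\subsection{Results}

Let $(\Omega_i,\mu_i)$, $1\le i\le n$, be probability spaces, let $\mu$ be their product, and let $X_1,\ldots,X_n$ be the coordinates. Let $\A_k$ be the set of probability measures that agree with $\mu$ on every $k$ coordinates. For an event $A$ put
\[
M_k(A)=\sup_{\nu\in\A_k}\nu(A).
\]
Throughout, $2\le k\le n$, and $C,c>0$ are absolute constants whose values may change from line to line.

For $0<r<1$ and an integrable function $g\ge0$ on a probability space, define
\begin{equation}\label{def_Phi}
\Phi_r(g)=\inf\left\{(\E\varphi)^2+\frac{\Var\varphi}{r^2}+\frac{\E\eta}{r}\ :\ \eta\ge0,\ \ g\le\varphi^2+\eta\right\}.
\end{equation}
Thus $\E g\le\Phi_r(g)\le\E g/r$, and $\Phi_r$ becomes the expectation as $r\to1$. For positive $g$ the infimum is attained at a truncation of $\sqrt g$, which is found by solving one scalar equation (Lemma~\ref{one_coordinate}). For real variables let $S=X_1+\cdots+X_n$ and
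\begin{equation}\label{def_I}
I_k(a)=\inf_{0<r<1}\ \sup_{\theta\ge0}\br{\theta a-\sum_{i=1}^n\log\Phi_r\sr{e^{\theta X_i}}+k\log\frac1r}.
\end{equation}
At $r=1$ the supremum would be the Chernoff exponent. Our main result is that $I_k$ is the correct exponent under $k$-wise independence.

\begin{theorem}\label{main_theorem}
Let $\mu_1,\ldots,\mu_n$ be any laws on $[0,1]$ and let $a\in\R$. Then
\[
\frac{c\,e^{-I_k(a+6)}}{\sqrt{1+I_k(a+6)}}\ \le\ M_k(S\ge a)\ \le\ Ck^7\big(1+I_{k-1}(a)\big)\,e^{-I_{k-1}(a)} .
\]
The upper bound holds for any laws on $\R$ with finite moment generating functions.
\end{theorem}

A bound with an infinite exponent is read as $0$. Since $I_k$ is nonnegative, nondecreasing and concave in $k$, we have $(1-\frac1k)I_k\le I_{k-1}\le I_k$. The following analogue of Cram\'er's theorem allows unbounded summands.

\begin{corollary}\label{cramer}
Let every $\mu_i$ be the law of a variable $X$ with $\E e^{\theta X}<\infty$ for all $\theta\in\R$, and let $\E X<a<\esssup X$. If $n\to\infty$ and $k/n\to\delta>0$, then
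\[
-\frac1n\log M_k(S\ge an)\ \longrightarrow\ \inf_{0<r<1}\ \sup_{\theta\ge0}\br{\theta a-\log\Phi_r\sr{e^{\theta X}}+\delta\log\frac1r}.
\]
\end{corollary}

Next, let every $\mu_i$ be a law $\rho$ of full support on $q$ letters. The \emph{type} of a word is its empirical distribution. For a law $\tau$ on the letters put
\[
D_r(\tau)=\sup_{g>0}\big[\E_\tau\log g-\log\Phi_r(g)\big],\qquad
J_\delta(\tau)=\inf_{0<r<1}\br{D_r(\tau)+\delta\log\frac1r},
\]
where $\Phi_r$ is taken with respect to $\rho$. The function $J_\delta$ takes the place of the relative entropy $D(\tau\|\rho)$ in Sanov's theorem.

\begin{theorem}\label{sanov}
Let $\tau$ be the type of some word of length $n$, and let $A_\tau$ be the set of all words of this type. Then
\[
(n+1)^{-q}\,e^{-nJ_{k/n}(\tau)}\le M_k(A_\tau)\le Ck^7\big(1+nJ_{(k-1)/n}(\tau)\big)\,e^{-nJ_{(k-1)/n}(\tau)}.
\]
\end{theorem}

The classical rate is restored at an explicit value of $\delta$.

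\begin{corollary}\label{threshold}
Let $\tau$ have full support. Choose $s>0$ so that $u=\min(s\sqrt{\tau/\rho},2)$ satisfies $\E_\rho u=1$, and put
\[
\delta^*=s^{-2}\big(2\Var_\rho u+\E_\rho(s^2\tau/\rho-4)_+\big).
\]
Then $J_\delta(\tau)=D(\tau\|\rho)$ for $\delta\ge\delta^*$, and $J_\delta(\tau)<D(\tau\|\rho)$ for $\delta<\delta^*$. In particular, if $\sqrt{\tau/\rho}$ is nowhere larger than twice its $\rho$-mean, then
\[
\delta^*=2-2\Big(\sum_x\sqrt{\tau(x)\rho(x)}\Big)^2 .
\]
\end{corollary}

For example, for fair bits and words with a fraction $b$ of ones, the threshold is $1-2\sqrt{b(1-b)}$. Finally, we return to the question of \cite{PYY}, now for events of different probabilities.

\begin{corollary}\label{and_corollary}
Let the $X_i$ be bits with means $p_i\in(0,1)$, let $A$ be the event that all of them are $1$, and put
\[
\Psi_k=\sup_{0<r<1}\ r^k\prod_{i=1}^n\min\left\{\frac{p_i}{p_i+(1-p_i)r^2}\,,\ \frac{p_i}{r}\right\}.
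\]
\begin{enumerate}
\item We have $\Psi_k\le M_k(A)\le Ck^7\,\Psi_{k-1}\log(e/\Psi_{k-1})$.
\item If all $p_i$ equal $p$, and $k\le 2n\min(p,1-p)$ is even, then
\[
M(n,k,p)\ge\frac{\tilde M(n,k,p)}{2\sqrt k},\qquad\text{where }\ \tilde M(n,k,p)=\frac{p^n}{\P(\Bin(n,1-p)\le k/2)} .
\]
\end{enumerate}
\end{corollary}

The step from $k$ to $k-1$ in the upper bounds is necessary. For fair bits and fixed odd $k$, $M(n,k,\frac12)$ has order $n^{-(k-1)/2}$ \cite{PYY}, while $\Psi_k$ has order $n^{-k/2}$.

We now compare these statements with earlier work. The tail bounds of \cite{SSS,BR} come from central moments of $S$ or from elementary symmetric polynomials in the $X_i$; see \cite{SSV} for recent work on the second method. Skorski \cite{Sk} found the largest $k$-th moment norm, given the variance and a bound on the summands, up to a constant factor. In a tail bound this leaves a factor $C^k$ undetermined. Constructions with heavy tails have been given for identically distributed bits \cite{BGGP,PYY,DILV}, and exact values of $M(n,k,p)$ in some ranges appear in \cite{BEKK}. We know of no earlier determination of the exponent for general marginals.

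In the special case treated in \cite{PYY}, the quantity $\tilde M$ is the upper bound of \cite{BGGP}. The main theorem of \cite{PYY} matches it for $k\le cN$, where $N=np(1-p)-1$, up to a factor
\[
Ck\exp\Big(Ck\,e^{-\sqrt{\log(N/k)\log\log(N/k)}}\Big).
\]
Part 2 of Corollary~\ref{and_corollary} contains that theorem. Like \cite{PYY}, we do not obtain distributions of small support, and our results give no new bounds on codes.

The proof has two halves, which meet in a duality for a single coordinate. For the lower bound we attach to each value of each coordinate a M\"obius map of the unit disc, so that the average map vanishes at the origin. A function of $k$ coordinates leaves $n-k$ of these zeros intact, and the Poisson integral formula then produces a $k$-wise independent distribution. For the upper bound we majorize $e^{\theta S}$ by a product $\prod_i(\varphi_i^2+\eta_i)$ and extract from the product a nonnegative part of degree $k-1$ or $k$. For a fixed $r$, this part may be small at a given point. We show that, as $r$ varies, there is a moment at which it is comparable to the whole product, unless the product is eventually controlled by lower degrees.

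Several ingredients have precedents. Squares of elementary symmetric polynomials in centered variables are used in \cite{BGGP}, as Krawtchouk polynomials, and for general variables by Gopalan and Yehudayoff \cite{GY}. Proposition~\ref{capacity} adapts Gurvits's capacity method \cite{Gu} to roots of both signs. Analytic functions and potential theory were recently used to prove lower bounds on the related linear program of Delsarte; see Salmon \cite{Sa} and the references there.

\paragraph{Outline}
Section~\ref{dual_section} states a lower bound and an upper bound for general events. Section~\ref{one_section} solves the one-coordinate problem that links them, and Section~\ref{main_section} deduces the results above. The two general bounds are proved in Sections~\ref{lower_section} and~\ref{upper_section}. Section~\ref{open_section} lists open problems. The appendix contains the computation behind Corollary~\ref{threshold}.

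\section{The problem and its dual}\label{dual_section}

The quantity $M_k(A)$ is the value of a linear program. To bound it from below one exhibits a measure in $\A_k$. Fix $0<r<1$. Call a function $d$ on a probability space \emph{$r$-admissible} if
\begin{equation}\label{admissible}
0\le d\le1\qquad\text{and}\qquad\E\,\frac{1-r^2}{1-rd}\le1 .
\end{equation}
These functions form a convex set, which contains the constant $r$.

\begin{theorem}\label{lower_theorem}
Let $d_i$ be $r$-admissible on $(\Omega_i,\mu_i)$ for each $i$. Then there is $\nu\in\A_k$ such that for every event $A$,
\[
\nu(A)\ge r^{k}\,\E_\mu\Big[\one_A\prod_{i=1}^n\frac{d_i(X_i)}{r}\Big].
\]
\end{theorem}

To bound $M_k(A)$ from above one uses the dual program. Say that a function has \emph{degree at most $k$} if it is a finite sum of $\mu$-integrable functions, each depending on at most $k$ coordinates. Such a function has the same expectation under all $\nu\in\A_k$. If it is nonnegative everywhere and large on $A$, then Markov's inequality bounds $\nu(A)$. We will apply this to a one-parameter family of functions and obtain the following.

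\begin{theorem}\label{upper_theorem}
Let $A$ be an event and $0\le I<\infty$. Suppose that for every $0<r<1$ there are positive integrable functions $g_i$ on $\Omega_i$ such that
\[
\prod_{i=1}^n\frac{g_i(x_i)}{\Phi_r(g_i)}\ge e^{I}r^{k-1}\qquad\text{for all }x\in A .
\]
Then $M_k(A)\le Ck^7(1+I)e^{-I}$.
\end{theorem}

\section{The one-coordinate problem}\label{one_section}

The two theorems fit together because \eqref{def_Phi} and \eqref{admissible} are dual to each other.

\begin{lemma}\label{one_coordinate}
Let $g>0$ be integrable. Then
\begin{equation}\label{duality}
\Phi_r(g)=\max\big\{\E[dg]/r\ :\ d\text{ is $r$-admissible}\big\}.
\end{equation}
More precisely, choose $s>0$ so that $u=\min\{\max\{s\sqrt g,\,1-r^2\},\,1+r\}$ has mean $1$. Put $h=u-1$ and $\eta=(s^2g-u^2)_+$. Then
\begin{equation}\label{Phi_value}
s^2\,\Phi_r(g)=1+\frac{\E h^2}{r^2}+\frac{\E\eta}{r},
\end{equation}
and the maximum in \eqref{duality} is attained at $d=(h+r^2)/(ru)$.
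\end{lemma}

\begin{proof}
Let $d$ be admissible and put $v=(1-r^2)/(1-rd)$. By Cauchy--Schwarz, $\E[\varphi^2/v]\ge(\E\varphi)^2$. Hence
\[
\frac{\E[d\varphi^2]}{r}=\frac{\E\varphi^2-(1-r^2)\E[\varphi^2/v]}{r^2}\le(\E\varphi)^2+\frac{\Var\varphi}{r^2}.
\]
Together with $d\le1$, this gives $\E[dg]/r\le\Phi_r(g)$.

The number $s$ exists because $\E u$ is continuous in $s$, with limits $1-r^2$ and $1+r$. Since $s^2g\le u^2+\eta$, the left side of \eqref{Phi_value} is at most the right side. Now take $d=(h+r^2)/(ru)$. It has values in $[0,1]$ and its associated function $v$ equals $u$, so it is admissible. It equals $0$ where $u=1-r^2$ and $1$ where $u=1+r$. Therefore $s^2dg=du^2+\eta$, and
\[
\frac{s^2\E[dg]}{r}=\frac{\E[(1+h)(h+r^2)]}{r^2}+\frac{\E\eta}{r}=1+\frac{\E h^2}{r^2}+\frac{\E\eta}{r}.
\]
This proves both assertions.
\end{proof}

We will also need the analogue of exponential tilting. Suppose that the $X_i$ are real and have finite moment generating functions. Fix $r$ and put
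\[
\Lambda(\theta)=\sum_i\log\Phi_r(e^{\theta X_i}).
\]
Let $d_{i,\theta}$ be the maximizer given by Lemma~\ref{one_coordinate} for $g=e^{\theta X_i}$. Let $\P_\theta$ be the product probability measure whose $i$-th factor is proportional to $d_{i,\theta}(x)e^{\theta x}\mu_i(dx)$. In this notation Theorem~\ref{lower_theorem} gives
\begin{equation}\label{tilting}
M_k(A)\ge r^ke^{\Lambda(\theta)}\,\E_\theta\br{\one_Ae^{-\theta S}}.
\end{equation}

\begin{claim}\label{tilted_mean}
If $\E_\mu S\le b<\esssup_\mu S$, then $\E_\theta S=b$ for some $\theta\ge0$.
\end{claim}

\begin{proof}
The function $u$ of Lemma~\ref{one_coordinate} is monotone in $s$, so the condition $\E u=1$ determines it almost everywhere. If $\theta_j\to\theta$, the corresponding values of $s$ stay in a compact subset of $(0,\infty)$, and each of their limit points is a valid choice for $\theta$. By dominated convergence, $\E_\theta S$ is continuous in $\theta$. Also $\P_0=\mu$.

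By \eqref{duality}, $\E d_{i,\theta}\le r\Phi_r(1)=r$. With Jensen's inequality this gives
\[
1\ge\prod_i\frac{\E d_{i,\theta}}{r}=e^{\Lambda(\theta)}\E_\theta e^{-\theta S}\ge e^{\Lambda(\theta)-\theta\E_\theta S}.
\]
So $\E_\theta S\ge\Lambda(\theta)/\theta\ge\theta^{-1}\log\E_\mu e^{\theta S}$, and the last expression tends to $\esssup_\mu S$ as $\theta\to\infty$.
\end{proof}

\section{Proof of main results}\label{main_section}

In this section we assume Theorems~\ref{lower_theorem} and~\ref{upper_theorem}. We begin with a standard estimate.

\begin{claim}\label{window}
Let $S$ be a sum of independent $[0,1]$-valued variables, with mean $b$ and variance $\sigma^2$. For $3\le\ell\le\infty$,
\[
\P(b-3\le S\le b+\ell)\ge c\min(1,\ell/\sigma).
\]
\end{claim}

\begin{proof}
If $\sigma\le2$, use Chebyshev's inequality. Otherwise let $G(x)$ be the standard Gaussian measure of $[0,x]$, so that $G(x)\ge0.28\min(x,1.5)$. By the Berry--Esseen theorem with the constant of \cite{Sh}, the distribution function of $(S-b)/\sigma$ is within $0.56/\sigma$ of the Gaussian one. Since $G(\ell/\sigma)\ge G(3/\sigma)\ge0.84/\sigma$, the probability is at least
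\[
G(3/\sigma)+G(\ell/\sigma)-1.12/\sigma\ge\tfrac23\,G(\ell/\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_theorem}]
The upper bound is trivial if $I_{k-1}(a)=0$. Otherwise let $0\le I<I_{k-1}(a)$. For each $r$ there is $\theta\ge0$ with $\theta a-\Lambda(\theta)\ge I+(k-1)\log r$. Apply Theorem~\ref{upper_theorem} with $g_i=e^{\theta X_i}$, and let $I$ increase to $I_{k-1}(a)$.

For the lower bound we may assume $a+3<\esssup_\mu S$, as otherwise $I_k(a+6)=\infty$. Fix $r$ and put
\[
F=\sup_{\theta\ge0}\big[\theta(a+6)-\Lambda(\theta)\big]+k\log\frac1r .
\]
It suffices to show that $M_k(S\ge a)\ge c\,e^{-F}/\sqrt{1+F}$. If $a+3\le\E_\mu S$, then $\mu(S\ge a)\ge c$ by Claim~\ref{window}, and we are done because $F\ge0$.

Otherwise, choose $\theta>0$ with $\E_\theta S=a+3$, and let $\sigma^2$ be the variance of $S$ under $\P_\theta$. Put $m=\min(\theta,1)$ and $\ell=3+1/\theta\ge1/m$. By \eqref{tilting} and Claim~\ref{window},
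\[
M_k(S\ge a)\ge r^ke^{\Lambda(\theta)-\theta(a+6)-1}\,\P_\theta(a\le S\le a+3+\ell)\ge c\,e^{-F}\min\sr{1,\frac1{m\sigma}}.
\]
It remains to bound $m\sigma$. Let $L(t)=\sum_i\log\big(\E[d_{i,\theta}e^{tX_i}]/r\big)$. Then $L(0)\le0$, $L(\theta)=\Lambda(\theta)$, $L'(\theta)=a+3$ and $L''(\theta)=\sigma^2$. The third central moment of a $[0,1]$-valued variable is at most its variance in absolute value. So $|L'''|\le L''$, and $L''\ge\sigma^2/e$ on $[\theta-m,\theta]$. Therefore
\[
F\ge\theta L'(\theta)-L(\theta)+L(0)=\int_0^\theta tL''(t)\,dt\ge\frac{m^2\sigma^2}{2e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cramer}]
The claimed limit is finite and concave in $\delta$, hence continuous for $\delta>0$. The upper bound on $M_k$ thus follows from Theorem~\ref{main_theorem}. For the lower bound, fix $r$ and use Claim~\ref{tilted_mean} to choose $\theta$, independent of $n$, with $\E_\theta S=an$. By the central limit theorem, $\P_\theta(an\le S\le an+\sqrt n)$ is bounded away from $0$ for large $n$. So \eqref{tilting} gives
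\[
-\frac1n\log M_k(S\ge an)\le\theta a-\log\Phi_r(e^{\theta X})+\delta\log\frac1r+o(1).
\]
Bound the right side by its supremum over $\theta$, and take the infimum over $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sanov}]
On $A_\tau$ we have $\prod_ig(x_i)=\exp(n\E_\tau\log g)$, so the upper bound follows from Theorem~\ref{upper_theorem} as before.

For the lower bound, note that the maximizer in Lemma~\ref{one_coordinate} is at least $r$ wherever $u\ge1$. We may thus restrict \eqref{duality} to the compact convex set of admissible $d$ with $\E_\rho d\ge r\min\rho$. The function $\E_\tau f-\log(\E_\rho[de^f]/r)$ is then continuous, concave in $f\in\R^q$ and convex in $d$. By Sion's minimax theorem and the variational formula for relative entropy,
\begin{equation}\label{D_dual}
D_r(\tau)=\min_d\sup_f\br{\E_\tau f-\log\frac{\E_\rho[de^f]}{r}}=D(\tau\|\rho)-\max_d\E_\tau\log\frac dr .
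\end{equation}
Apply Theorem~\ref{lower_theorem} with the optimal $d$ in every coordinate, and use the standard bound $\mu(A_\tau)\ge(n+1)^{-q}e^{-nD(\tau\|\rho)}$. This gives $M_k(A_\tau)\ge(n+1)^{-q}r^ke^{-nD_r(\tau)}$ for every $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{and_corollary}]
Let $X$ be a bit of mean $p$ and put $v=p+(1-p)r^2$. Substitution in \eqref{admissible} shows that $d=\min(r/v,1)X$ is admissible. It satisfies $\E d/r=\min(p/v,p/r)$, so Theorem~\ref{lower_theorem} gives the lower bound in part 1.

In \eqref{def_Phi} with $g=X$, the choice $\varphi=1-r^2(1-X)/v$, $\eta=0$ has value $p/v$. The choice $\varphi=0$, $\eta=X$ has value $p/r$. Hence $\Phi_r(X+\varepsilon)\le\min(p/v,p/r)+\varepsilon/r$. Theorem~\ref{upper_theorem} therefore applies to each $0\le I<\log(1/\Psi_{k-1})$, with $g_i=X_i+\varepsilon$ and $\varepsilon$ small enough in terms of $r$ and $I$. This gives the upper bound.

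For part 2 let $t=k/2$ and $w=(1-p)/p$, and define $r$ by $wr^2=t/(n-t)$. The assumption on $k$ says that $r\le1$ and $wr\le1$. So the minimum in $\Psi_k$ equals $1/(1+wr^2)$, and
\[
\Psi_k\ge w^{-t}\Big(\frac tn\Big)^t\Big(1-\frac tn\Big)^{n-t},\qquad\text{while}\qquad\frac1{\tilde M(n,k,p)}=\sum_{j\le t}\binom njw^j\ge\binom ntw^t .
\]
(The case $r=1$ follows by continuity.) The ratio $\Psi_k/\tilde M$ is thus at least $\P(\Bin(n,t/n)=t)$. By Proposition~\ref{capacity} below, applied on $[0,1]$ to $(1-\frac tn+\frac tn\xi)^n\ge\xi^t$, this is at least $t^te^{-t}/t!\ge1/(e\sqrt t)\ge1/(2\sqrt k)$.
\end{proof}

\section{Constructing Distributions}\label{lower_section}

\begin{proof}[Proof of Theorem~\ref{lower_theorem}]
Increasing $d_i$ only strengthens the conclusion. After replacing $d_i$ by a convex combination of $d_i$ and $1$, we may assume that the expectation in \eqref{admissible} equals $1$. Then
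\[
b_i=\frac{d_i-r}{1-rd_i}=\frac1r\sr{\frac{1-r^2}{1-rd_i}-1}
\]
has mean zero and takes values in $[-r,1]$. For $|z|\le1$ put
\[
B_i(x_i,z)=\frac{z+b_i(x_i)}{1+b_i(x_i)z},
\]
with $B_i\equiv1$ when $b_i(x_i)=1$. As a function of $z$, this is analytic in the open disc, continuous on the closed disc, and bounded by $1$ in modulus. Moreover,
\[
B_i(x_i,r)=d_i(x_i)\qquad\text{and}\qquad\E B_i(X_i,0)=0 .
\]
Let $H(x,z)=z^{k-n}\prod_iB_i(x_i,z)$. Let $\omega$ be the probability measure on the unit circle given by the Poisson kernel at the point $r$. Define $\nu$ by
\begin{equation}\label{def_nu}
\frac{d\nu}{d\mu}(x)=H(x,r)+1-\operatorname{Re}\int H(x,z)\,d\omega(z).
\end{equation}
Since $|H|\le1$ on the circle, this density is at least $H(x,r)=r^{k-n}\prod_id_i(x_i)\ge0$.

It remains to check the marginals. Let $P$ be a bounded real function of the coordinates in a set $U$ of size $k$. Then
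\[
G(z)=\E_\mu[P\,H(X,z)]=\E_\mu\Big[P\prod_{i\in U}B_i(X_i,z)\Big]\prod_{i\notin U}\frac{\E B_i(X_i,z)}{z}.
\]
Each of the last $n-k$ factors has a removable singularity at $0$. So $G$ is analytic in the disc and continuous up to its boundary, and $G(r)=\int G\,d\omega$. By \eqref{def_nu} and Fubini's theorem, $\int P\,d\nu=\E_\mu P$. Hence $\nu\in\A_k$.
\end{proof}

\section{Constructing Polynomials}\label{upper_section}

We now prove Theorem~\ref{upper_theorem}. Put $\gamma=1-1/k$, and write $[\xi^t]f$ for the coefficient of $\xi^t$ in a polynomial $f$.

An \emph{$r$-majorant} consists, for each $i$, of a number $\alpha_i\in(0,1]$ and functions $h_i,\eta_i$ on $\Omega_i$ such that
\begin{equation}\label{majorant}
\E h_i=0,\quad-r^2\le h_i\le r,\quad\eta_i\ge0,\quad\alpha_i^2+\frac{\alpha_i^2\,\E h_i^2}{r^2}+\frac{\E\eta_i}{r}\le1 .
\end{equation}
An $r$-majorant is also an $r'$-majorant for $r'>r$. With $\beta_i=\alpha_ih_i$, we associate to it the functions
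\begin{align}
W&=\prod_{i=1}^n\big(\alpha_i^2(1+h_i)^2+\eta_i\big),\nonumber\\
Q_D&=\sum_{\substack{T\subseteq\{1,\ldots,n\},\ t\ge0\\|T|+2t=D}}\ \prod_{i\in T}\eta_i\cdot\Big([\xi^t]\prod_{i\notin T}(\alpha_i+\xi\beta_i)\Big)^2 .\label{def_Q}
\end{align}
The function $Q_D$ is nonnegative and has degree at most $D$.

We need a bound on its expectation that also allows complex data. Let the $\alpha_i$ be complex numbers, the $\beta_i$ bounded complex functions of mean zero, and the $\eta_i$ integrable complex functions. Take absolute values term by term in \eqref{def_Q}. The resulting function still has degree at most $D$, and its $\mu$-expectation can be computed by orthogonality. For $D\le k$ and $\nu\in\A_k$ we obtain
\begin{align}
\E_\nu|Q_D|&\le[z^D]\prod_i\big(|\alpha_i|^2+z\,\E|\eta_i|+z^2\,\E|\beta_i|^2\big)\label{EQ_coefficient}\\
&\le4r^D\prod_i\sr{|\alpha_i|^2+\gamma\,\frac{\E|\eta_i|}{r}+\gamma\,\frac{\E|\beta_i|^2}{r^2}}.\label{EQ}
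\end{align}
The second line follows by evaluating at $z=\gamma/r$ and using $\gamma^{-k}\le4$.

The theorem rests on two lemmas. The first concerns numbers only, and will be applied at each point $x$ separately.

\begin{lemma}\label{good_time}
Let numbers $\alpha_i>0$, $h_i\in[-\gamma,1]$ and $\eta_i\ge0$ vary continuously over a closed time interval, starting with $h_i=\eta_i=0$ for all $i$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] At some time, $Q_{k-1}+Q_k\ge ck^{-6}\,W$.
\item[(b)] At the final time, $\sum_{D\le k}Q_D\ge ck^{-6}\,W$.
\end{enumerate}
\end{lemma}

The time in (a) depends on $x$. The second lemma shows that this costs little.

\begin{lemma}\label{path}
Any two $r$-majorants, with products $W_0$ and $W_1$, are joined by a path of $r$-majorants that is continuous at each point $x$ and has the following properties. Along the path, $W\ge\min(W_0,W_1)$. For $D\le k$ and $\nu\in\A_k$,
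\[
\E_\nu\big[\max Q_D\big]\le Ck\,r^D,
\]
where the maximum is taken over the path.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{upper_theorem}]
Given $r$ and $g_i$, take $s,h,\eta$ from Lemma~\ref{one_coordinate} and let $N=s^2\Phi_r(g_i)$. By \eqref{Phi_value}, the choice $\alpha_i=N^{-1/2}$, $h_i=h$, $\eta_i=\eta/N$ satisfies \eqref{majorant}. It also satisfies $\alpha_i^2(1+h_i)^2+\eta_i\ge g_i/\Phi_r(g_i)$. So for each $r$ there is an $r$-majorant with $W\ge e^Ir^{k-1}$ on $A$.

Let $r_j=\gamma^j$, and let $J\ge1$ be minimal with $e^Ir_J^{k-1}\le1$. Since $1/e\le\gamma^{k-1}\le1/2$, we have $J\le1+2I$. For $1\le j\le J$, choose an $r_j$-majorant with $W\ge e^Ir_j^{k-1}$ on $A$. For $j=J$ we choose the trivial one, $\alpha_i=1$ and $h_i=\eta_i=0$.

Join majorant $j+1$ to majorant $j$ by Lemma~\ref{path}, with $r=r_j$. Along this segment, $W\ge e^{I-1}r_j^{k-1}$ on $A$. Together the segments form a path from majorant $J$ to majorant $1$, to which Lemma~\ref{good_time} applies at every $x\in A$.

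Let $\nu\in\A_k$. By Lemma~\ref{path} and Markov's inequality, the points of $A$ for which (a) holds on segment $j$ have measure at most
\[
\frac{Ck\,r_j^{k-1}}{ck^{-6}e^{I-1}r_j^{k-1}}\le Ck^7e^{-I}.
\]
For majorant $1$ we have $W\ge e^{I-1}$ on $A$, and $\sum_{D\le k}\E_\nu Q_D\le1$ by \eqref{EQ_coefficient} and \eqref{majorant}. So the points of $A$ for which (b) holds have measure at most $Ck^6e^{-I}$. Summing these $J$ bounds proves the theorem.
\end{proof}

\subsection{Coefficients of real-rooted polynomials}

For polynomials with nonnegative coefficients, the next proposition is a form of Gurvits's capacity bound \cite{Gu}. Our polynomials may also have positive roots. We use the convention $0^0=1$.

\begin{prop}\label{capacity}
Let $f$ be a real polynomial with only real roots, and let $t\ge0$ be an integer. Suppose that $f>0$ on $[0,b]$, that $bf'(b)/f(b)\ge t$, and that $f(\xi)\ge K\xi^t$ on $[0,b]$, where $K>0$. Then
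\[
[\xi^t]f\ge K\,\frac{t^te^{-t}}{t!}.
\]
\end{prop}

\begin{proof}
We use induction on $t$. The case $t=0$ is immediate, so let $t\ge1$. Write $\omega_t=t^te^{-t}$ and $m(\xi)=\xi f'(\xi)/f(\xi)$. Decrease $b$ to the first point at which $m=t$. Then $b>0$ and $m'(b)\ge0$.

Since $f$ has only real roots, $\log f$ is concave on $[0,b]$. Fix $\xi\in[0,b]$ and put $v=f'(\xi)/f(\xi)$. Concavity gives $v\ge t/b$, so $f'(\xi)>0$ and $t/v\in(0,b]$. The tangent line to $\log f$ at $\xi$ gives
\[
K(t/v)^t\le f(t/v)\le f(\xi)\,e^{t-v\xi}.
\]
Using $e^{y}\ge y^{t-1}/\omega_{t-1}$ for $y\ge0$, we get
\[
f'(\xi)=vf(\xi)\ge K\omega_t\,v^{1-t}e^{v\xi}\ge K\,\frac{\omega_t}{\omega_{t-1}}\,\xi^{t-1}.
\]
The polynomial $f'$ has only real roots, and
\[
\frac{bf''(b)}{f'(b)}=m(b)-1+\frac{b\,m'(b)}{m(b)}\ge t-1 .
\]
By induction, $t\,[\xi^t]f=[\xi^{t-1}]f'\ge K\omega_t/(t-1)!$.
\end{proof}

\begin{claim}\label{large_coefficient}
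Let $f(\xi)=\prod_i(1+h_i\xi)$ with $h_i\in[-\gamma,1]$, and let $m(\xi)=\xi f'(\xi)/f(\xi)$. Suppose that an integer $0\le t\le k/2$ satisfies
\[
\max_{[0,1]}m\ge t\qquad\text{and}\qquad m(\xi)\le t+1+\frac{\gamma\xi}{1-\gamma\xi}\quad\text{for }\xi\in[0,1].
\]
Then $[\xi^t]f\ge ck^{-5/2}f(1)$.
\end{claim}

\begin{proof}
The hypothesis implies $m\le2k$ on $[0,1]$. Let $b$ be the largest point of $[0,1]$ with $m(b)\ge0$. We first show that
\begin{equation}\label{linear_growth}
m(\lambda b)\le14k\lambda\qquad\text{for }0\le\lambda\le1 .
\end{equation}
This is clear for $\lambda\ge\frac12$. Put $y_i=bh_i/(1+bh_i)\le\frac12$. Then
\[
m(\lambda b)=\sum_i\frac{\lambda y_i}{1-(1-\lambda)y_i}=\lambda\,m(b)+\lambda(1-\lambda)V(\lambda),
\]
where $V(\lambda)=\sum_iy_i^2/(1-(1-\lambda)y_i)$. Taking $\lambda=\frac12$ gives $V(\frac12)\le8k$. For $\lambda\le\frac12$ and $y\le\frac12$ we have $1-(1-\lambda)y\ge\frac23(1-\frac y2)$. So $V(\lambda)\le12k$, and \eqref{linear_growth} follows.

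Now $m(\xi)-t\le\min(1,m(\xi)_+)+\gamma\xi/(1-\gamma\xi)$, and $m<0$ on $(b,1]$. Hence, for $0<\xi\le1$,
\begin{align*}
\log\frac{\xi^tf(1)}{f(\xi)}=\int_\xi^1(m(v)-t)\,\frac{dv}{v}
&\le\int_0^1\min(1,14k\lambda)\,\frac{d\lambda}{\lambda}+\int_0^1\frac{\gamma\,dv}{1-\gamma v}\\
&=\log(14ek^2).
\end{align*}
Apply Proposition~\ref{capacity} with $K=f(1)/(14ek^2)$, on the interval ending at a maximum point of $m$. The claim follows since $t^te^{-t}/t!\ge1/(e\sqrt k)$.
\end{proof}

\subsection{Finding a good time}

\begin{proof}[Proof of Lemma~\ref{good_time}]
At each time, let $T\subseteq\{1,\ldots,n\}$ be the random set that contains each $i$ independently with probability
\[
\pi_i=\frac{\eta_i}{\alpha_i^2(1+h_i)^2+\eta_i}.
\]
Put $f_T(\xi)=\prod_{i\notin T}(1+h_i\xi)$ and $m_T(\xi)=\sum_{i\notin T}h_i\xi/(1+h_i\xi)$. Then \eqref{def_Q} reads
\begin{equation}\label{Q_as_average}
\frac{Q_D}{W}=\E\br{\sr{\frac{[\xi^{(D-|T|)/2}]f_T}{f_T(1)}}^2},
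\end{equation}
where the coefficient is zero unless $(D-|T|)/2$ is a nonnegative integer. Define
\[
\Delta(T)=|T|+2\max_{[0,1]}m_T\ \ge\ |T|,\qquad\psi=\E\min\big\{1,(\Delta(T)-k)_+\big\}.
\]
The number $\psi$ is continuous in time and starts at $0$.

Suppose first that $\psi<\frac12$ at the final time. Then $\Delta(T)<k+1$ with probability at least $\frac12$. For such $T$ let $t=\lfloor\max m_T\rfloor$. Then $|T|+2t\le k$, and Claim~\ref{large_coefficient} applies to $f_T$ and $t$. By \eqref{Q_as_average}, (b) holds.

Otherwise there is a time at which $\psi=\frac12$, and we work at that time. Let
\[
\mathcal L=\{T:\Delta(T)<k\},\qquad\mathcal M=\{T:k\le\Delta(T)<k+1\}.
\]
Let $\mathcal B$ consist of the sets outside $\mathcal L$ that differ from some set in $\mathcal L$ in exactly one element. We claim that
\begin{equation}\label{boundary_mass}
\P(\mathcal M\cup\mathcal B)\ge\frac{3}{80k}.
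\end{equation}
From $\psi=\frac12$ we get $\P(\mathcal L)\le\frac12\le\P(\mathcal L\cup\mathcal M)$. In particular $\P(|T|\le k)\ge\frac12$, and Chebyshev's inequality gives $\sum_i\pi_i\le4k$. If $\P(\mathcal M)\ge\frac14$, then \eqref{boundary_mass} holds. If not, then $\frac14\le\P(\mathcal L)\le\frac12$. Let $T^{(i)}$ be obtained from $T$ by resampling the membership of $i$. The Efron--Stein inequality gives
\[
\frac3{16}\le\Var\one_{\mathcal L}\le\sum_i\P\big(T\notin\mathcal L,\ T^{(i)}\in\mathcal L\big)\le\E\Big[\one_{\mathcal B}(T)\Big(|T|+\sum_i\pi_i\Big)\Big]\le5k\,\P(\mathcal B),
\]
because sets in $\mathcal B$ have at most $k$ elements. This proves \eqref{boundary_mass}.

Let $T\in\mathcal M\cup\mathcal B$ and $t=\lfloor(k-|T|)/2\rfloor\ge0$, so that $|T|+2t\in\{k-1,k\}$. We check the hypotheses of Claim~\ref{large_coefficient}. Since $\Delta(T)\ge k$, we have $\max m_T\ge t$. If $T\in\mathcal M$, then $m_T\le(k+1-|T|)/2\le t+1$. If $T$ differs from $T'\in\mathcal L$ in the element $i$, then
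\[
|T|+2m_T(\xi)\le|T'|+2m_{T'}(\xi)+\left|1-\frac{2h_i\xi}{1+h_i\xi}\right|\le k+1+\frac{2\gamma\xi}{1-\gamma\xi},
\]
which again gives the required upper bound on $m_T$. Now Claim~\ref{large_coefficient}, \eqref{Q_as_average} and \eqref{boundary_mass} yield (a).
\end{proof}

\subsection{Moving between majorants}

\begin{proof}[Proof of Lemma~\ref{path}]
We describe the path in one coordinate and omit the index $i$. Let the two ends be $(\alpha_0,h_0,\eta_0)$ and $(\alpha_1,h_1,\eta_1)$. For $0\le\vartheta\le\pi/2$ put
\begin{gather*}
\alpha^2=\alpha_0^2\cos^2\vartheta+\alpha_1^2\sin^2\vartheta,\qquad\lambda=\frac{\alpha_1^2\sin^2\vartheta}{\alpha^2},\qquad h=(1-\lambda)h_0+\lambda h_1,\\
\eta=\eta_0\cos^2\vartheta+\eta_1\sin^2\vartheta+\alpha^2\lambda(1-\lambda)(h_0-h_1)^2 .
\end{gather*}
For every constant $v$ we have the identity
\[
\alpha^2(v+h)^2+\alpha^2\lambda(1-\lambda)(h_0-h_1)^2=\alpha_0^2(v+h_0)^2\cos^2\vartheta+\alpha_1^2(v+h_1)^2\sin^2\vartheta .
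\]
Taking $v=0$ and using $1/r\le1/r^2$, we see that \eqref{majorant} holds along the path. Taking $v=1$, we see that each factor of $W$ is the convex combination of its two end values with weights $\cos^2\vartheta$ and $\sin^2\vartheta$. By the inequality of arithmetic and geometric means, $W\ge\min(W_0,W_1)$.

\medskip\noindent\emph{The speed in one coordinate.}
Primes denote derivatives in $\vartheta$. Put
\[
z_j=1-\alpha_j^2,\qquad z=z_0+z_1,\qquad y=z_0\cos\vartheta+z_1\sin\vartheta .
\]
By \eqref{majorant}, $\E\eta_j\le rz_j$. Also $\E h_j^2\le2r^2z_j$. This follows from the last condition in \eqref{majorant} if $z_j\le\frac12$, and from $|h_j|\le r$ otherwise. Hence
\begin{equation}\label{h_norms}
\|h_0\|_2+\|h_1\|_2\le2r\sqrt z .
\end{equation}
Differentiation gives
\[
\alpha'=\frac{(\alpha_1^2-\alpha_0^2)\sin\vartheta\cos\vartheta}{\alpha},\qquad\alpha\lambda'=\frac{2\alpha_0^2\alpha_1^2\sin\vartheta\cos\vartheta}{\alpha^3}.
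\]
Since $(\alpha_0+\alpha_1)\sin\vartheta\cos\vartheta\le\alpha$, we have $|\alpha'|\le|\alpha_1-\alpha_0|\le\min(1,z)$. Since $2\alpha_0\alpha_1\sin\vartheta\cos\vartheta\le\alpha^2$ and $\alpha_0\alpha_1\le\alpha$, we have $0\le\alpha\lambda'\le1$. So the quantity
\[
\kappa=|\alpha'|+\alpha\lambda'+\sin\vartheta\cos\vartheta
\]
is at most $3$. We claim that
\begin{equation}\label{speed}
\kappa z\le19y .
\end{equation}
By symmetry we may assume $\cos\vartheta\ge\sin\vartheta$. If $z_0\ge\frac12$, then $\kappa z\le9z_0\le13y$. If $z_0<\frac12$, then $\alpha\ge\frac12$, so $\kappa\le19\sin\vartheta$, and \eqref{speed} holds again.

Recall that $\beta=\alpha h$, so that $\beta'=\alpha'h+\alpha\lambda'(h_1-h_0)$. Note also that $|(\alpha^2\lambda(1-\lambda))'|\le\kappa$. Using \eqref{h_norms}, we find
\begin{gather*}
\alpha|\alpha'|\le\kappa z,\qquad|\alpha'|^2\le\kappa z,\qquad\E|\eta'|\le6r\kappa z,\\
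\|\beta\|_2\le2r\sqrt z,\qquad\|\beta'\|_2\le2r\kappa\sqrt z .
\end{gather*}
Combine these bounds with \eqref{speed} and \eqref{majorant}. For complex $|\zeta|\le1$ we obtain
\begin{equation}\label{perturbed_factor}
|\alpha+\zeta\alpha'|^2+\gamma\,\frac{\E|\eta+\zeta\eta'|}{r}+\gamma\,\frac{\E|\beta+\zeta\beta'|^2}{r^2}\le1-\frac{1-\alpha^2}{k}+C|\zeta|y .
\end{equation}
Here $1-\alpha^2=z_0\cos^2\vartheta+z_1\sin^2\vartheta$.

\medskip\noindent\emph{The variation of $Q_D$.}
Let $Z_0$, $Z_1$ and $Y$ be the sums of $z_0$, $z_1$ and $y$ over all coordinates. Fix $\vartheta$, and let $Q_D(\zeta)$ be the expression \eqref{def_Q} evaluated at the data $(\alpha_i+\zeta\alpha_i',\ \beta_i+\zeta\beta_i',\ \eta_i+\zeta\eta_i')$. It is a polynomial in $\zeta$ whose derivative at $0$ is $Q_D'$. Since $\E\beta_i'=0$, the bound \eqref{EQ} applies to it. Use Cauchy's formula on the circle $|\zeta|=1/(1+Y)$, take expectations, and apply \eqref{EQ} and \eqref{perturbed_factor}. This gives
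\[
\E_\nu|Q_D'|\le Cr^D\,(1+Z_0\cos\vartheta+Z_1\sin\vartheta)\,\exp\sr{-\frac{Z_0\cos^2\vartheta+Z_1\sin^2\vartheta}{k}}.
\]
For every $Z\ge0$,
\[
\int_0^{\pi/2}Z\sin\vartheta\;e^{-Z\sin^2\vartheta/k}\,d\vartheta\le\int_0^\infty Z\vartheta\,e^{-4Z\vartheta^2/(\pi^2k)}\,d\vartheta\le\frac{\pi^2k}{8},
\]
and the same holds with the cosine in place of the sine. Hence $\E_\nu\int_0^{\pi/2}|Q_D'|\,d\vartheta\le Ckr^D$. At $\vartheta=0$ we have $\E_\nu Q_D\le4r^D$, by \eqref{EQ}. The maximum of $Q_D$ is at most its initial value plus its total variation, and the lemma follows.
\end{proof}

\section{Open Problems}\label{open_section}

\begin{enumerate}
\item We have not tried to optimize the factor $k^7$. What is the correct prefactor in Corollary~\ref{cramer}? An answer would be an analogue of the Bahadur--Rao theorem.
\item How \emph{small} can $\nu(S\ge a)$ be for $\nu\in\A_k$? In particular, for general marginals, what is the least $k$ that forces this probability to be positive?
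\item Can the probabilities in Theorem~\ref{main_theorem} be approached by distributions of small support? For the event that all bits are $1$, this leads back to the questions about codes that motivated \cite{PYY}.
\item Is there a similar formula for the tails of quadratic forms, or for $k$-wise independent permutations?
\end{enumerate}

\section{Appendix}

\begin{proof}[Proof of Corollary~\ref{threshold}]
Unmarked expectations are taken with respect to $\rho$. Put $g=\tau/\rho$, $h=u-1$ and $\eta=(s^2g-4)_+$. Then $s^2g=u^2+\eta$, so $s^2=1+\E h^2+\E\eta$. Also $h=1$ wherever $\eta>0$. Since $\Phi_r$ dominates the expectation, $D_r(\tau)\le D(\tau\|\rho)$. Letting $r\to1$ gives $J_\delta(\tau)\le D(\tau\|\rho)$ for every $\delta$.

Suppose that $\delta\ge\delta^*$. For $0<\xi\le1$ let
\[
g_\xi=(1+\xi h)^2+\xi\eta,\qquad m_\xi=\xi\,\frac{\partial}{\partial\xi}\log g_\xi .
\]
Then $\E_\tau m_1=s^{-2}\,\E[2h(1+h)+\eta]=\delta^*$. We claim that, pointwise,
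\[
g_1\,(m_\xi-m_1)\le-2(1-\xi)h .
\]
Where $\eta=0$, the left side equals $-2(1-\xi)h(1+h)/(1+\xi h)$, and $h(1+h)/(1+\xi h)\ge h$. Where $h=1$, it equals $-(1-\xi^2)(4+\eta)/g_\xi$, and $(1+\xi)(4+\eta)\ge2g_\xi$. This proves the claim.

Taking expectations and using $\E h=0$, we get $\E_\tau m_\xi\le\delta^*$. By \eqref{def_Phi} with $\varphi=1+rh$, we have $\Phi_r(g_r)\le s^2$. Therefore
\[
D_r(\tau)\ge\E_\tau\log\frac{g_r}{s^2}=D(\tau\|\rho)-\int_r^1\E_\tau m_\xi\,\frac{d\xi}{\xi}\ge D(\tau\|\rho)-\delta^*\log\frac1r ,
\]
and so $J_\delta(\tau)=D(\tau\|\rho)$.

Suppose next that $\delta<\delta^*$. Let $u_r$ and $d_r$ be given by Lemma~\ref{one_coordinate} for $g$. As $r\to1$ we have $u_r\to u>0$, by the compactness argument used in Claim~\ref{tilted_mean}. Moreover,
\[
\frac{d_r}{r}=1+\frac{1-r^2}{r^2}\cdot\frac{u_r-1}{u_r}\qquad\text{and}\qquad\E_\tau\frac{2h}{u}=s^{-2}\,\E[2hu+\eta]=\delta^* .
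\]
By \eqref{D_dual}, $D_r(\tau)\le D(\tau\|\rho)-(\delta^*+o(1))\log\frac1r$ as $r\to1$. Hence $J_\delta(\tau)<D(\tau\|\rho)$.

Finally, if $\sqrt g\le2\,\E\sqrt g$, then $s=1/\E\sqrt g$ and $\eta=0$. In this case $\delta^*=2(s^2-1)/s^2=2-2(\E\sqrt g)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} M.~Bellare and J.~Rompel, Randomness-efficient oblivious sampling, \emph{Proc.\ 35th FOCS} (1994), 276--287.

\bibitem{BGGP} I.~Benjamini, O.~Gurel-Gurevich and R.~Peled, On $k$-wise independent distributions and Boolean functions, arXiv:1201.3261.

\bibitem{BEKK} D.~Berend, P.~A.~Ernst, A.~Kontorovich and R.~Kumar, Exact expressions for the maximal probability that all $k$-wise independent bits are $1$, preprint (2024).

\bibitem{DILV} H.~Derksen, P.~Ivanov, C.~H.~Lee and E.~Viola, Pseudorandomness, symmetry, smoothing: II, preprint (2024).

\bibitem{GY} P.~Gopalan and A.~Yehudayoff, Inequalities and tail bounds for elementary symmetric polynomials with applications, arXiv:1402.3543.

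\bibitem{Gu} L.~Gurvits, Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, \emph{Electron.\ J.\ Combin.} 15 (2008), R66.

\bibitem{PYY} R.~Peled, A.~Yadin and A.~Yehudayoff, The maximal probability that $k$-wise independent bits are all $1$, \emph{Random Structures Algorithms} 38 (2011), 502--525; arXiv:0801.0059.

\bibitem{SSV} M.~Saks, A.~Srinivasan and R.~Valieva, Concentration from product moments via an additional element of randomness, arXiv:2608.04125.

\bibitem{Sa} A.~Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.

\bibitem{SSS} J.~P.~Schmidt, A.~Siegel and A.~Srinivasan, Chernoff--Hoeffding bounds for applications with limited independence, \emph{SIAM J.\ Discrete Math.} 8 (1995), 223--250.

\bibitem{Sh} I.~G.~Shevtsova, An improvement of convergence rate estimates in the Lyapunov theorem, \emph{Dokl.\ Math.} 82 (2010), 862--864.

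\bibitem{Sk} M.~Skorski, Tight Chernoff-like bounds under limited independence, \emph{APPROX/RANDOM 2022}, LIPIcs 245, 15:1--15:14.

\end{thebibliography}

\end{document}
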